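\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Asymptotic stability of Novikov peakon trains]{A short proof of the asymptotic stability of peakon trains for the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Novikov equation is a cubic analogue of the Camassa--Holm equation, with peaked solitary waves called peakons. Palacios proved that ordered trains of peakons are asymptotically stable among solutions with non-negative momentum density, by means of a rigidity theorem for almost localized solutions. We give a short, self-contained proof which needs no rigidity theorem, limit solutions or modulation theory. It rests on an exact monotonicity formula: the amount of the quartic invariant carried by the leftmost $s$ units of energy never increases. The same argument shows that every non-zero solution with non-negative momentum density, near a train or not, converges to an ordered sum of peakons in each region $x>\beta t$, $\beta>0$.
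\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
We study the large time behavior of real solutions of
\begin{equation}\label{novikov}
u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx},\qquad (t,x)\in\R^2,
\end{equation}
an integrable equation found by Novikov \cite{No}. Its weak solutions are defined through the nonlocal form
\begin{equation}\label{weak}
u_t+u^2u_x=-p_x*\big(u^3+\tfrac32uu_x^2\big)-\tfrac12\,p*u_x^3,\qquad p(x):=\tfrac12e^{-|x|}.
\end{equation}
Two of its invariants will be used:
\[
E(u):=\|u\|_{H^1}^2=\int\big(u^2+u_x^2\big)dx,\qquad F(u):=\int\big(u^4+2u^2u_x^2-\tfrac13u_x^4\big)dx.
\]
Hone and Wang \cite{HoWa} observed that the equation has the \emph{peakon} solutions
\[
\varphi_c(x-ct),\qquad \varphi_c(x):=\sqrt c\,e^{-|x|},\quad c>0.
\]
They satisfy $E(\varphi_c)=2c$ and $F(\varphi_c)=\frac43c^2$.

The orbital stability of one peakon is due to Liu, Liu and Qu \cite{LiLiQu}, who followed the work of Constantin and Strauss \cite{CoSt} on the Camassa--Holm equation. Its asymptotic stability was proved by Palacios \cite{Pa1} and by Chen, Lian, Wang and Xu \cite{CLWX}. Trains of peakons were treated by Palacios in \cite{Pa2}. These three papers follow the scheme that Molinet \cite{Mo} adapted to peakons from the generalized KdV equations (see \cite{MaMeTs}). One extracts a limit solution, shows that it is almost localized, and identifies it with a peakon by a rigidity theorem. For trains, this is combined with modulation theory, several families of weighted energies and an induction on the peakons.

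Spectral methods give information for large data. The asymptotics of exact multipeakons of \eqref{novikov} were computed in \cite{HoLuSz}, and Eckhardt and Teschl \cite{EcTe} proved resolution into peakons for the Camassa--Holm equation. Recently Liu, Luo and Yin \cite{LiLuYi} used a non-self-adjoint operator to prove, for global strong solutions of \eqref{novikov}, the decay of the energy behind any characteristic that has momentum ahead of it. We use no spectral theory.

\subsection{Initial data space}
Let $Y_+$ be the set of $u\in H^1(\R)$ whose momentum density $y=u-u_{xx}$ is a finite non-negative measure. By a \emph{solution} we mean a function $u\in C(\R,H^1(\R))$ which satisfies \eqref{weak} in the sense of distributions and has $u(t)\in Y_+$ for all $t$. This includes the solutions of class $C_{ti}(\R,Y_+)$ considered in \cite{Pa2}. Every $u_0\in Y_+$ gives rise to a solution \cite{WuYi}, although our proofs use no well-posedness result. Since $u=p*y$ and $|p_x|=p$, every $u\in Y_+$ satisfies
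\begin{equation}\label{cone}
|u_x|\le u.
\end{equation}
The momentum density enters only through this inequality.

\subsection{Main results}
Our purpose is to give a simple proof of the main theorem of \cite{Pa2} (Theorem 1.5 of the arXiv version, where it is stated for $\beta<c_1/4$).

\begin{thm}[Asymptotic stability of a train of peakons]\label{main}
Let $0<c_1<\dots<c_n$ and $\beta>0$. There exist $\varepsilon^\star>0$ and $L_0>0$ with the following property. Let $u$ be a solution whose initial value satisfies
\begin{equation}\label{hyp}
\Big\|u_0-\sum_{i=1}^n\varphi_{c_i}(\cdot-z_i)\Big\|_{H^1}\le\varepsilon^4,\qquad 0<\varepsilon<\varepsilon^\star,\qquad z_{i+1}-z_i\ge L_0 .
\end{equation}
Then there are $0<c_1^\star<\dots<c_n^\star$ and $C^1$ functions $x_1,\dots,x_n:\R\to\R$ such that, as $t\to+\infty$,
\[
\dot x_i(t)\to c_i^\star,\qquad u(t,\cdot+x_i(t))\rightharpoonup\varphi_{c_i^\star}\ \hbox{ in }H^1(\R),
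\]
and, for every $z\in\R$,
\[
\Big\|u(t)-\sum_{i=1}^n\varphi_{c_i^\star}(\cdot-x_i(t))\Big\|_{H^1((-\infty,z)\cup(\beta t,+\infty))}\to0.
\]
\end{thm}

Hypothesis \eqref{hyp} will serve only to locate the limiting speeds. The convergence itself holds for all solutions.

\begin{thm}[Resolution into peakons]\label{resolution}
Let $u\not\equiv0$ be a solution. There are $J\in\{1,2,\dots\}\cup\{\infty\}$, numbers $\lambda_1\ge\lambda_2\ge\dots>0$ and $C^1$ functions $\xi_j:\R\to\R$, indexed by the integers $1\le j\le J$, such that, as $t\to+\infty$,
\[
\dot\xi_j(t)\to\lambda_j,\qquad u(t,\cdot+\xi_j(t))\rightharpoonup\varphi_{\lambda_j}\ \hbox{ in }H^1(\R),\qquad \xi_j(t)-\xi_{j+1}(t)\to+\infty\quad(j<J).
\]
Put $\lambda_{J+1}:=0$ if $J$ is finite. For every integer $1\le k\le J$, every $\beta>\lambda_{k+1}$ and every $z\in\R$,
\[
\Big\|u(t)-\sum_{j=1}^k\varphi_{\lambda_j}(\cdot-\xi_j(t))\Big\|_{H^1((-\infty,z)\cup(\beta t,+\infty))}\to0 .
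\]
\end{thm}

\begin{rem}
Theorem \ref{resolution} does not assert that the $\lambda_j$ are distinct, nor that the peakons carry all of the energy.
\end{rem}

The idea is to label each point $x$ by the energy $s$ lying to its left, and to regard $u^2$ as a function $U(t,s)$. This function is $1$-Lipschitz in $s$, and a peakon of speed $c$ becomes a tent with slopes $\pm1$ and height $c$. Comparing the fluxes of $E$ and $F$ shows that $F$ crosses each curve $s=\hbox{const}$ only from left to right. Since $F$ is finite, the rate of crossing is integrable in time, and this forces $U(t,\cdot)$ to converge to a row of tents. Each tent travels with a speed equal to its height. The curves $s=\hbox{const}$ do not meet, so the tents are ordered.

Several ingredients come from earlier work. Energy variables were used for the Camassa--Holm equation by Bressan and Constantin \cite{BrCo}. Smoothed level curves of the energy appear in \cite{Mo3,Pa1}, where they give the decay on $(-\infty,z)$. The one-sided form \eqref{Du}--\eqref{Dq} of the equation goes back to Chen, Guo, Liu and Qu \cite{ChGuLiQu}, and is also used in \cite{Pa1,LiLuYi}. The integrals in \eqref{squares} are those of \cite{CoSt}. Section \ref{sec_orb} is a version, without weights or modulation, of the argument of Martel, Merle and Tsai \cite{MaMeTs} as adapted to peakons in \cite{ElMo,Pa2}. Comparing the velocities of two conserved densities is in the spirit of Bony's interaction functional \cite{Bo} and of Tao's monotonicity formula for the generalized KdV equation \cite{Ta}, and the outcome resembles the sorting property of the Toda flow \cite{Mos}. To our knowledge, the monotonicity formula \eqref{mono} and its use are new.

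\subsection{Organization of this paper}
Section \ref{sec_prel} states the local conservation laws for $E$ and $F$. Section \ref{sec_mono} introduces the energy coordinate and the monotonicity formula. Section \ref{sec_orb} proves the form of orbital stability that we need, and Section \ref{sec_as} proves both theorems. The conservation laws are verified in the appendix.

\section{Preliminaries}\label{sec_prel}

\subsection{Definitions and elementary bounds}
From now on $u\not\equiv0$ is a solution. We set
\[
a:=u-u_x,\qquad b:=u+u_x,\qquad \rho:=u^2+u_x^2,\qquad g:=u^2\rho-\tfrac14a^2b^2 ,
\]
so that $\int\rho=E$ and $\int g=\frac34F=:G$. We also define
\[
A(t,x):=\frac12\int_{-\infty}^xe^{x'-x}a^3(t,x')\,dx',\qquad B(t,x):=\frac12\int_x^{\infty}e^{x-x'}b^3(t,x')\,dx'.
\]
By \eqref{cone} and Sobolev's inequality,
\[
0\le a,b\le 2u,\qquad u^2\le\rho\le2u^2\le E,\qquad \tfrac34u^4\le g\le u^2\rho ,
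\]
and
\begin{equation}\label{harnack}
u(t,x')\le e^{|x-x'|}u(t,x)\qquad\hbox{for all }x,x'.
\end{equation}
Consequently $A,B\ge0$ and
\begin{equation}\label{AB}
(A+B)(t,x)\le4\int e^{-|x-x'|}u^3(t,x')\,dx'\le4Eu(t,x),\qquad \int(A+B)\,dx\le8E^{3/2}.
\end{equation}
The functions $\rho,g,a^3,b^3$ belong to $C(\R,L^1(\R))$. In particular $A$ and $B$ are continuous on $\R^2$.

\subsection{Local conservation laws}

\begin{lem}\label{laws}
In the sense of distributions on $\R^2$,
\begin{align}
\rho_t+\big(u^2\rho+u(A+B)\big)_x&=0,\label{lawE}\\
g_t+\big(u^2g+u^3(A+B)+AB\big)_x&=0.\label{lawF}
\end{align}
\end{lem}

\begin{proof}
This is a direct computation, given in Section \ref{sec_app}.
\end{proof}

On bounded time intervals both fluxes are $O(u^2)$, hence bounded in $L^1(\R)$. We may therefore integrate \eqref{lawE} and \eqref{lawF} over $\R$ or over $(-\infty,x)$ with no contribution from infinity. In particular $E$ and $G$ are positive constants. It follows from \eqref{harnack} that $u>0$ everywhere, and from \eqref{weak} and \eqref{cone} that $u$ is Lipschitz on $\R^2$.

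\section{A monotonicity formula}\label{sec_mono}

\subsection{The energy coordinate}
Let $N(t,x):=\int_{-\infty}^x\rho(t,x')\,dx'$. By \eqref{lawE},
\begin{equation}\label{N}
N_x=\rho,\qquad N_t=-v\rho,\qquad\hbox{where}\quad v:=u^2+\frac{u(A+B)}{\rho}.
\end{equation}
We have $u^2\le v\le u^2+(A+B)/u\le5E$. Thus $N$ is Lipschitz and $N_x\ge u^2>0$, so that $(t,x)\mapsto(t,N(t,x))$ is a locally bi-Lipschitz homeomorphism of $\R^2$ onto $\R\times(0,E)$. We write its inverse as $(t,s)\mapsto(t,X(t,s))$ and define
\[
U(t,s):=u^2\big(t,X(t,s)\big),\qquad \Gamma(t,s):=\int_{-\infty}^{X(t,s)}g(t,x)\,dx .
\]
We put $X=-\infty$ for $s=0$ and $X=+\infty$ for $s\ge E$, with $U=0$ in both cases. In a formula written in the variables $(t,s)$, functions of $(t,x)$ are evaluated at $x=X(t,s)$.

Since $a^2=\rho-(u^2)_x$ and $b^2=\rho+(u^2)_x$, at each time we have, for $0\le s<s'\le E$,
\begin{equation}\label{squares}
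\int_{X(s)}^{X(s')}a^2dx=s'-s-U(s')+U(s),\qquad \int_{X(s)}^{X(s')}b^2dx=s'-s+U(s')-U(s).
\end{equation}

\begin{lem}\label{coord}
The function $U$ is Lipschitz on $\R\times[0,\infty)$. For every $t$ and almost every $s\in(0,E)$,
\begin{equation}\label{ds}
|U_s|\le1,\qquad 0<X_s\le\frac1U,\qquad 0\le U-\Gamma_s\le\tfrac12U\big(1-U_s^2\big).
\end{equation}
For every $s\in(0,E)$ and almost every $t$,
\begin{equation}\label{dt}
U\le X_t\le U+\frac{A+B}{\sqrt U}
\end{equation}
and
\begin{equation}\label{mono}
\Gamma_t\le-AB\le0 .
\end{equation}
\end{lem}

\begin{proof}
The chain rule holds almost everywhere under a bi-Lipschitz change of variables. It gives $X_s=1/\rho$, $U_s=2uu_x/\rho$ and $\Gamma_s=g/\rho$. Since $\rho^2-4u^2u_x^2=a^2b^2$, we obtain
\[
1-U_s^2=\frac{a^2b^2}{\rho^2},\qquad U-\Gamma_s=\frac\rho4\big(1-U_s^2\big),
\]
and \eqref{ds} follows from $U\le\rho\le2U$. Next, \eqref{N} gives $X_t=v$, and then \eqref{lawF} gives
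\[
\Gamma_t=gv-u^2g-u^3(A+B)-AB=-AB-\frac{u(A+B)\,a^2b^2}{4\rho}.
\]
This proves \eqref{dt} and \eqref{mono} for almost every $(t,s)$. The bounds in these inequalities are continuous functions, so their time-integrated forms extend from almost every $s$ to every $s$. Finally, $U$ is Lipschitz in $t$, uniformly in $s$, because $u^2$ is Lipschitz and $0\le X_t\le5E$.
\end{proof}

\subsection{The speed of a crest}
The top of an approximate tent moves with a speed close to its height.

\begin{lem}\label{crest}
Let $m\ge c>0$ and $0<\delta\le c/2$. Suppose that $|U(t,m)-c|\le\delta$ and $U(t,m\pm c)\le\delta$ for all $t$ in some interval. Then, on that interval,
\begin{equation}\label{small}
\int_{X(t,m-c)}^{X(t,m)}a^2dx\le2\delta,\qquad\int_{X(t,m)}^{X(t,m+c)}b^2dx\le2\delta,
\end{equation}
and $|X_t(t,m)-c|\le C\sqrt\delta$ almost everywhere. The constant $C$ depends only on $c$ and on an upper bound for $E$.
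\end{lem}

\begin{proof}
The bounds \eqref{small} follow from \eqref{squares}; for the second one take $s'=\min\{m+c,E\}$. Let $x=X(t,m)$ and $x'=X(t,m+c)$. By the definition of $B$ and \eqref{AB},
\[
B(t,x)\le\frac12\int_x^{x'}b^3+B(t,x')\le2\delta\sqrt E+4E\sqrt\delta ,
\]
where the term $B(t,x')$ is absent if $x'=+\infty$. In the same way $A(t,x)$ obeys this bound. We conclude by \eqref{dt}.
\end{proof}

\section{Orbital stability of a train of peakons}\label{sec_orb}

Fix $0<c_1<\dots<c_n$. In the energy coordinate, the corresponding train is the row of tents
\[
T(s):=\sum_{i=1}^n\big(c_i-|s-m_i|\big)_+,\qquad s_0:=0,\quad s_i:=2(c_1+\dots+c_i),\quad m_i:=s_i-c_i .
\]

\begin{prop}\label{orbital}
For every $\delta>0$ there exist $\varepsilon^\star,L_0>0$ such that \eqref{hyp} implies $|E-s_n|\le\delta$ and
\begin{equation}\label{boot}
\|U(t,\cdot)-T\|_{L^\infty(0,\infty)}\le\delta
\end{equation}
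for all $t\ge0$.
\end{prop}

\begin{proof}
Constants $C$ depend only on $c_1,\dots,c_n$, and we may assume that $\delta$ is small in terms of these numbers. We write $o(1)$ for quantities that tend to $0$ as $\varepsilon^\star\to0$ and $L_0\to\infty$, with $\delta$ fixed, uniformly in the solution and in time. Set
\[
\kappa:=\tfrac14\min\{c_1,c_2-c_1,\dots,c_n-c_{n-1}\},\qquad r(t):=\tfrac14L_0+\kappa t,
\]
and, for $1\le i<n$,
\[
\gamma_i(t):=\tfrac12(z_i+z_{i+1})+\tfrac12(c_i+c_{i+1})t .
\]

Both $u_0$ and the train in \eqref{hyp} are bounded and satisfy \eqref{cone}. Hence their densities $\rho$, and their densities $g$, differ by $o(1)$ in $L^1$. Computing with the train, we find
\begin{equation}\label{init}
E=s_n+o(1),\qquad G=\sum_{i=1}^nc_i^2+o(1),\qquad N(0,\gamma_i(0))=s_i+o(1),
\end{equation}
as well as $u_0(\gamma_i(0))=o(1)$, $u_0^2(z_i)=c_i+o(1)$ and
\[
N(0,z_i+h)=m_i+\sgn(h)\,c_i\big(1-e^{-2|h|}\big)+o(1)\qquad\hbox{for }|h|\le1 .
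\]
It follows that $|X(0,m_i)-z_i|\le1$, and that $U(0,\cdot)=T+o(1)$ at all the points $s_i$ and $m_i$. Since $|U_s|\le1$, this forces $\|U(0,\cdot)-T\|_{L^\infty}=o(1)$.

By continuity in time, it now suffices to assume \eqref{boot} on an interval $[0,t^*]$ and to prove that $\|U(t^*,\cdot)-T\|_{L^\infty}=o(1)$.

\medskip

\textbf{Step 1: The solution is small near the lines $\gamma_i$.} Let $t\in[0,t^*]$. On the interval
\begin{equation}\label{K}
K_i:=[s_{i-1}+2\delta,\,s_i-2\delta]
\end{equation}
we have $U\ge\delta$, hence $X_s\le1/\delta$. Together with Lemma \ref{crest} at $m=m_i$, this gives
\[
|X(t,s)-z_i-c_it|\le1+c_n/\delta+C\sqrt\delta\,t\le r(t)\qquad\hbox{for }s\in K_i,
\]
if $\delta$ is small and then $L_0$ is large. The point $\gamma_i(t)$ is at distance at least $2r(t)$ from $z_i+c_it$ and from $z_{i+1}+c_{i+1}t$. Hence the window $W_i(t):=[\gamma_i(t)-r(t),\gamma_i(t)+r(t)]$ lies between $X(t,s_i-2\delta)$ and $X(t,s_i+2\delta)$. Therefore
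\begin{equation}\label{window}
|N-s_i|\le2\delta\ \hbox{ and }\ u^2\le3\delta\ \hbox{ on }W_i(t),\qquad\int_{W_i(t)}\rho\,dx\le4\delta .
\end{equation}

\medskip

\textbf{Step 2: Almost no energy crosses these lines to the right.} Let $|x-\gamma_i(t)|\le r(t)/2$. We split the first integral in \eqref{AB} into $W_i(t)$ and its complement. By \eqref{harnack} and \eqref{window},
\[
A+B\le16\delta u+Ce^{-r/2},\qquad\hbox{so that}\qquad v\rho\le19\delta\rho+Ce^{-r/2}.
\]
If $19\delta\le c_1$, then \eqref{N} gives $N_t+\dot\gamma_iN_x=(\dot\gamma_i-v)\rho\ge-Ce^{-r/2}$ almost everywhere in this region. We integrate along $x=\gamma_i(t)+h$ for almost every small $h$, and let $h\to0$. With \eqref{init}, this yields
\begin{equation}\label{cross}
N(t^*,\gamma_i(t^*))\ge N(0,\gamma_i(0))-Ce^{-L_0/8}=s_i+o(1).
\end{equation}

\medskip

\textbf{Step 3: Conservation of $G$.} We work at time $t^*$. For $1\le i<n$, since $\int u^2\le E$, the right half of $W_i$ contains a point where $u^2\le4E/L_0$. Let $\sigma_i$ be the value of $N$ at that point. Put $\sigma_0:=0$, $\sigma_n:=E$ and $d_i:=\sigma_i-s_i$. By \eqref{init}, \eqref{window} and \eqref{cross},
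\[
U(\sigma_i)=o(1),\qquad o(1)\le d_i\le2\delta,\qquad d_0=0,\qquad d_n=o(1).
\]
In particular the $\sigma_i$ are increasing. By \eqref{ds}, $\Gamma_s\le U\le\dist(\cdot,\{\sigma_0,\dots,\sigma_n\})+o(1)$ on $(0,E)$. Integrating and summing by parts, we get
\begin{align*}
G\le\int_0^EU\,ds&\le\frac14\sum_{i=1}^n(2c_i+d_i-d_{i-1})^2+o(1)\\
&\le\sum_{i=1}^nc_i^2-\sum_{i=1}^{n-1}d_i\,(c_{i+1}-c_i-d_i)+o(1).
\end{align*}
By \eqref{init}, the last sum is at most $o(1)$. For $\delta\le\kappa$ the factors $c_{i+1}-c_i-d_i$ lie in $[2\kappa,C]$. As the negative parts of the $d_i$ are $o(1)$, we conclude that every $d_i$ is $o(1)$.

Thus $U\le T+o(1)$, while $\int U\ge G=\int T+o(1)$. Both functions vanish beyond $s_n+1$, so $\|U-T\|_{L^1}=o(1)$. Finally, $U-T$ is $2$-Lipschitz, and hence $\|U-T\|_{L^\infty}^2\le4\|U-T\|_{L^1}=o(1)$.
\end{proof}

\section{Asymptotic stability of a train of peakons}\label{sec_as}

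Until Section \ref{sec_end}, $u$ is an arbitrary non-zero solution.

\subsection{The limiting profile}

\begin{lem}\label{profile}
As $t\to+\infty$, $U(t,\cdot)$ converges uniformly to a function $U_\infty$ with $\int_0^EU_\infty=G$. On each connected component $(\alpha,\omega)$ of $\{U_\infty>0\}$,
\begin{equation}\label{tent}
U_\infty(s)=\min\{s-\alpha,\omega-s\}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{mono} and $\Gamma\ge0$, the limit $\Gamma_\infty(s):=\lim_{t\to+\infty}\Gamma(t,s)$ exists for every $s$. By the Arzel\`a--Ascoli theorem, the functions $U(t,\cdot)$ form a precompact subset of $C([0,E])$. Let $U_*$ be the uniform limit of $U(t_k,\cdot)$ along some sequence $t_k\to+\infty$. It is $1$-Lipschitz and vanishes at $0$ and $E$.

\medskip

\textbf{Step 1: $U_*$ has the form \eqref{tent}.} Let $(\alpha,\omega)$ be a component of $\{U_*>0\}$ and let $\alpha<s_-<s<s_+<\omega$. We claim that
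\begin{equation}\label{product}
\big(s-s_--U_*(s)+U_*(s_-)\big)\big(s_+-s+U_*(s_+)-U_*(s)\big)=0 .
\end{equation}
Otherwise both factors are positive. By \eqref{squares} and the Lipschitz continuity of $U$ in time, there is then $\mu>0$ such that, for all large $k$ and all $t\in[t_k,t_k+\mu]$,
\[
U(t,\cdot)\ge\mu\ \hbox{ on }[s_-,s_+],\qquad\int_{X(t,s_-)}^{X(t,s)}a^2dx\ge\mu,\qquad\int_{X(t,s)}^{X(t,s_+)}b^2dx\ge\mu .
\]
By \eqref{ds}, both intervals of integration have length at most $\ell:=E/\mu$. H\"older's inequality shows that $A$ and $B$ are both at least $\frac12e^{-\ell}\ell^{-1/2}\mu^{3/2}$ at the point $(t,X(t,s))$. By \eqref{mono}, $\Gamma(t_k,s)-\Gamma(t_k+\mu,s)$ is then bounded below by a positive constant. This contradicts the convergence of $\Gamma(\cdot,s)$ and proves \eqref{product}.

Letting $s_-\to\alpha$ and $s_+\to\omega$, we see that $U_*(s)$ equals $s-\alpha$ or $\omega-s$. It exceeds neither, because $U_*$ is $1$-Lipschitz and vanishes at $\alpha$ and $\omega$.

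\medskip

\textbf{Step 2: $U_*$ does not depend on the sequence.} By Step 1, almost everywhere on $\{U_*>0\}$ we have $|U_*'|=1$, and hence $1-U_s^2\le2(1-U_sU_*')$. Moreover $U_s(t_k,\cdot)\to U_*'$ weakly-$*$ in $L^\infty$. Therefore, at $t=t_k$,
\[
\int_0^EU\big(1-U_s^2\big)ds\le E\|U-U_*\|_{L^\infty}+2\int_0^EU_*\big(1-U_sU_*'\big)ds\longrightarrow0 .
\]
The last part of \eqref{ds} now gives $\int_0^sU_*=\Gamma_\infty(s)$ for all $s\in[0,E]$. This determines $U_*$, so the whole family converges. Taking $s=E$ gives $\int_0^EU_\infty=G$.
\end{proof}

We call the components of $\{U_\infty>0\}$ \emph{tents}. The \emph{height} of a tent is half its length.

\begin{lem}\label{speeds}
Let $s\in(0,E)$. As $t\to+\infty$ the following hold.
\begin{enumerate}
\item[(i)] If $s$ lies in a tent of height $\lambda$, then $X(t,s)/t\to\lambda$.
\item[(ii)] If $\{U_\infty=0\}\cap(s,E)$ has positive measure, then $X(t,s)/t\to0$.
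\item[(iii)] In all cases $X(t,s)\to+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $m$ be the midpoint of the tent. For every small $\delta$, Lemma \ref{crest} applies with $c=\lambda$ at all large times. Hence
\begin{equation}\label{speed}
\|X_t(\cdot,m)-\lambda\|_{L^\infty(t,\infty)}\to0 .
\end{equation}
The difference $X(t,s)-X(t,m)$ stays bounded because $X_s\le1/U$.

(ii) Choose a compact set $K\subset\{U_\infty=0\}\cap(s,E)$ of positive measure. Since $X_t=v$, for almost every $t$ we have, by \eqref{AB},
\[
\frac d{dt}\int_KX(t,\sigma)\,d\sigma=\int_{X(t,K)}\big(u^2\rho+u(A+B)\big)dx\le E\sup_KU+8E^{3/2}\sup_K\sqrt U .
\]
The right-hand side tends to $0$. Thus $X(0,s)\le X(t,s)\le|K|^{-1}\int_KX(t,\sigma)\,d\sigma=o(t)$.

(iii) By \eqref{dt}, $X$ is increasing in $t$. If $X(\cdot,s)$ were bounded above, the intervals $[X(t,s/2),X(t,s)]$, $t\ge0$, would have length bounded by some $\ell$. Each carries energy $s/2$, so \eqref{harnack} would give $s/2\le2\ell e^{2\ell}U(t,s)$. Then $X_t\ge U$ would be bounded below by a positive constant, a contradiction.
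\end{proof}

\subsection{Proof of Theorem \ref{resolution}}
\textbf{Step 1: The tents are ordered.} There is at least one tent, since $G>0$. As $X$ is increasing in $s$, Lemma \ref{speeds}(i) shows that the heights are non-decreasing from left to right. The total length of the tents is at most $E$, so only finitely many lie to the right of a given one. We can therefore number them from the right as $I_1,I_2,\dots$, with heights $\lambda_1\ge\lambda_2\ge\dots$; let $J$ be their number. By Lemma \ref{speeds}(i) and (ii), the part of $\{U_\infty=0\}\cap(0,E)$ lying to the right of any tent has measure zero. Hence
\[
I_j=(\alpha_j,\alpha_{j-1}),\qquad\hbox{where}\quad\alpha_0:=E,\quad\alpha_j:=E-2(\lambda_1+\dots+\lambda_j).
\]

\medskip

\textbf{Step 2: Weak convergence.} Let $\zeta_j(t):=X(t,\alpha_j+\lambda_j)$. Then $u^2(t,\zeta_j(t))\to\lambda_j$, whereas $U(t,\alpha_j)$ and $U(t,\alpha_{j-1})$ tend to $0$. By \eqref{harnack},
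\begin{equation}\label{apart}
\zeta_j(t)-X(t,\alpha_j)\to+\infty,\qquad X(t,\alpha_{j-1})-\zeta_j(t)\to+\infty ,
\end{equation}
where infinite values are allowed. In particular $\zeta_j-\zeta_{j+1}\to+\infty$. Let $\psi$ be a weak $H^1$ limit point of $u(t,\cdot+\zeta_j(t))$ as $t\to+\infty$. By \eqref{small}, with $\delta$ arbitrarily small, and \eqref{apart}, we have $\psi'=\psi$ on $(-\infty,0)$ and $\psi'=-\psi$ on $(0,\infty)$. Also $\psi(0)=\sqrt{\lambda_j}$, so $\psi=\varphi_{\lambda_j}$. Thus $u(t,\cdot+\zeta_j(t))\rightharpoonup\varphi_{\lambda_j}$.

To obtain $C^1$ curves, set
\[
\xi_j(t):=\int_t^{t+1}\zeta_j(\tau)\,d\tau-\tfrac12\lambda_j .
\]
By \eqref{speed}, $\dot\xi_j\to\lambda_j$ and $\xi_j-\zeta_j\to0$. So the limits just proved also hold with $\xi_j$ in place of $\zeta_j$.

\medskip

\textbf{Step 3: Strong convergence.} Let $w(t):=u(t)-\sum_{j\le k}\varphi_{\lambda_j}(\cdot-\xi_j(t))$. Lemma \ref{speeds}(iii) says that $N(t,z)\to0$. Since $\xi_j\to+\infty$, it follows that $w(t)\to0$ in $H^1(-\infty,z)$.

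Expanding the square and using Step 2, we get
\[
\|w(t)\|_{H^1(\R)}^2\to E-2(\lambda_1+\dots+\lambda_k)=\alpha_k .
\]
If $\alpha_k=0$ we are done. Otherwise let $s<\alpha_k$ be close to $\alpha_k$. Then $X(t,s)/t\to\lambda_{k+1}<\beta$, by Lemma \ref{speeds}(i) if $k<J$ and by Lemma \ref{speeds}(ii) if $k=J$. On $(-\infty,X(t,s))$ the solution has energy exactly $s$, while the energy of the $k$ peakons tends to $0$ by \eqref{apart}. Hence $\|w(t)\|^2_{H^1(-\infty,X(t,s))}\to s$, and
\[
\limsup_{t\to+\infty}\|w(t)\|_{H^1(\beta t,+\infty)}^2\le\alpha_k-s .
\]
It remains to let $s\to\alpha_k$. \qed

\subsection{Proof of Theorem \ref{main}}\label{sec_end}
Choose $0<\delta<\frac14\min\{\beta,c_1,c_2-c_1,\dots,c_n-c_{n-1}\}$, and take $\varepsilon^\star$ and $L_0$ from Proposition \ref{orbital}. Then $\|U_\infty-T\|_{L^\infty}\le\delta$ and $|E-s_n|\le\delta$.

Each interval $K_i$ of \eqref{K} is contained in a tent, since $U_\infty\ge\delta$ on it. These $n$ tents are distinct: $U_\infty$ is concave on a tent, whereas $U_\infty(s_i)\le\delta$ and $U_\infty(m_i),U_\infty(m_{i+1})>\delta$. The tent containing $K_i$ therefore lies in $[s_{i-1}-2\delta,s_i+2\delta]$, and its height $c_i^\star$ satisfies $|c_i^\star-c_i|\le2\delta$. Every other tent lies in a component of $[0,E]\setminus\bigcup_iK_i$, so its height is at most $2\delta$. By the choice of $\delta$,
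\[
2\delta<c_1^\star<\dots<c_n^\star,\qquad c_i^\star=\lambda_{n+1-i},\qquad\lambda_{n+1}\le2\delta<\beta .
\]
Theorem \ref{resolution}, with $k=n$ and $x_i:=\xi_{n+1-i}$, gives all the assertions. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{laws}}\label{sec_app}
Write $q:=u_x$. By \eqref{weak} and \eqref{cone}, the functions $u$, $q$ and $u_t$ are bounded on bounded time intervals. We shall use
\begin{equation}\label{ABx}
A_x=\tfrac12a^3-A,\qquad B_x=B-\tfrac12b^3,
\end{equation}
together with $a^3+b^3=2u^3+6uq^2$ and $b^3-a^3=6u^2q+2q^3$.

\medskip

\textbf{Step 1: Equations for $u$ and $q$.} The right-hand side of \eqref{weak} is
\[
\frac12\int_{-\infty}^xe^{x'-x}\big(u^3+\tfrac32uq^2-\tfrac12q^3\big)dx'-\frac12\int_x^\infty e^{x-x'}\big(u^3+\tfrac32uq^2+\tfrac12q^3\big)dx' .
\]
Since $u^3+\frac32uq^2\mp\frac12q^3=\frac12(u\mp q)^3+\frac12\big(u^3\pm(u^3)_x\big)$, it equals $(\frac12A+\frac14u^3)-(\frac12B+\frac14u^3)$. Hence
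\begin{equation}\label{Du}
u_t+u^2u_x=\tfrac12(A-B).
\end{equation}
Differentiating in $x$ and using \eqref{ABx}, we obtain
\begin{equation}\label{Dq}
q_t+u^2q_x=\tfrac12u(u^2-q^2)-\tfrac12(A+B),
\end{equation}
where $u^2q_x$ stands for the distribution $(u^2q)_x-2uq^2$.

\medskip

\textbf{Step 2: The chain rule.} We claim that, for every polynomial $P=P(u,q)$,
\begin{equation}\label{chain}
\partial_tP+\partial_x(u^2P)=\tfrac12(P_u-P_q)A-\tfrac12(P_u+P_q)B+\tfrac12u(u^2-q^2)P_q+2uqP .
\end{equation}
Formally this follows from \eqref{Du} and \eqref{Dq}. It is justified by the usual commutator argument of Friedrichs and DiPerna--Lions \cite{DiLi}, which we recall. Let $\chi_\eta$ be a standard mollifier in $x$, and put $q^\eta:=\chi_\eta*q$ and $\theta:=u^2$. At each time,
\[
\theta q^\eta_x-\chi_\eta*(\theta q_x)=\int\chi_\eta'(x-x')\big(\theta(x)-\theta(x')\big)q(x')\,dx'+\chi_\eta*(\theta_xq).
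\]
For fixed $\theta$, this is bounded in $L^2$ by $C\|\theta_x\|_{L^\infty}\|q\|_{L^2}$. It tends to $0$ in $L^2$ as $\eta\to0$ when $q\in C_c^\infty$, and hence for every $q\in L^2$. By \eqref{Dq}, $q^\eta$ is locally Lipschitz in $(t,x)$, and $q^\eta_t+u^2q^\eta_x$ converges in $L^2_{loc}(\R^2)$ to the right-hand side of \eqref{Dq}. Also $q^\eta\to q$ almost everywhere, with locally uniform bounds. Applying the ordinary chain rule to $P(u,q^\eta)$ and letting $\eta\to0$ gives \eqref{chain}.

\medskip

\textbf{Step 3: The two densities.} For $P=\rho=u^2+q^2$ and for $P=g=\frac34u^4+\frac32u^2q^2-\frac14q^4$, formula \eqref{chain} reads
\begin{align*}
\rho_t+(u^2\rho)_x&=aA-bB+\tfrac12u(b^3-a^3),\\
g_t+(u^2g)_x&=\big(u^3-3u^2q+\tfrac12b^3\big)A-\big(u^3+3u^2q+\tfrac12a^3\big)B+\tfrac12u^3(b^3-a^3).
\end{align*}
On the other hand, \eqref{ABx} gives
\begin{align*}
\big(u(A+B)\big)_x&=-aA+bB-\tfrac12u(b^3-a^3),\\
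\big(u^3(A+B)\big)_x&=-(u^3-3u^2q)A+(u^3+3u^2q)B-\tfrac12u^3(b^3-a^3),\\
(AB)_x&=-\tfrac12b^3A+\tfrac12a^3B .
\end{align*}
Adding the corresponding lines yields \eqref{lawE} and \eqref{lawF}. \qed

\end{document}
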